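\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\k}{\Bbbk}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rind}{R\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}

\title[Cohomological fundamental theorems for $GL_n$]{The cohomological fundamental theorems for $GL_n$ in small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

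\begin{document}

\begin{abstract}
Touz\'e proved that the cohomology of $GL_n$ with coefficients in the polynomials on $k$ vectors and $\ell$ covectors, twisted $r$ times by Frobenius, is freely generated by `higher contractions' if $n\ge p^r\min\{k,\ell\}$. He asked whether these classes generate for all $n$.

We answer negatively and find the optimal range. For $p^r\ne4$, the higher contractions generate if and only if $r\le1$, or $n=1$, or $n\ge p^r\min\{k,\ell\}-1$. We give the relations in all these cases.

For all $p$ and $r$, we also determine exactly when the cohomology is concentrated in even degrees. Generation remains undecided only for $p^r=4$ and odd $n\ge7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be a field of prime characteristic $p$, and let $V=\k^n$. The First and Second Fundamental Theorems (FFT and SFT) describe the $GL_n$-invariant polynomials on $k$ vectors and $\ell$ covectors \cite{DCP}. The generators are the contractions, and the relations are their minors of size $n+1$. Replacing $V$ by its Frobenius twist $V^{(r)}$ does not change the invariants, but it creates higher cohomology. In \cite{T1}, Touz\'e studied the algebra
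$$H_{n,r}=H^*\big(GL_n,\,S^*(V^{(r)\vee\,\oplus k}\oplus V^{(r)\,\oplus\ell})\big).$$
He constructed in it higher contractions $(h|i|j)$ of degree $2h$, for $0\le h<p^r$, $1\le i\le k$ and $1\le j\le\ell$. Put $m=\min\{k,\ell\}$. His cohomological FFT and SFT \cite[Thm 6.15]{T1} say that these classes generate $H_{n,r}$ freely if $n\ge p^rm$. He conjectured that they generate for all $n$, and raised the problem of finding their relations \cite[Question 6.16, Remark 6.17]{T1}.

The other conjecture of \cite{T1}, on the collapsing of the twisting spectral sequence, was later proved by Cha{\l}upnik and Touz\'e \cite{C,T2}. That result concerns the category of strict polynomial functors, hence large $n$, and less is known for small $n$. If $r=1$ and $p>n$, then $H_{n,1}$ is accessible through the cohomology of the first Frobenius kernel \cite{AJ,FP}. For $r=1$, its piece $\Ext^*_{GL_n}(V^{(1)},V^{(1)})$ was computed by Cha{\l}upnik and Ja\'sniewski \cite{CJ}. For $n=2$ there are recursive formulas of Parker \cite{P}. We know of no earlier determination of the range of the cohomological FFT.

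\bigskip

In this article we obtain the following results. They are gathered in theorem \ref{thm-main}.
\begin{itemize}
\item The conjecture fails for every $p$ and every $r\ge2$. More precisely, if $r\ge2$ and $2\le n\le p^rm-2$, then $H_{n,r}$ contains nonzero classes of odd degree, with exactly one family of exceptions: $p^r=4$ and $n$ odd.
\item The higher contractions generate if $n\ge p^rm-1$, and also for all $n$ if $r=1$. In these cases $H_{n,r}$ is the coordinate ring of an explicit variety of matrices over a truncated polynomial algebra.
\end{itemize}
So the optimal bound for $r\ge2$ and $p^r\neq4$ is $p^rm-1$, apart from the trivial case $n=1$. In the exceptional family we prove that the cohomology is even for all odd $n$, but we prove generation below the bound only for $n\le5$.

\bigskip

The paper is organized as follows. Section \ref{sec-background} fixes notations. Section \ref{sec-main} states the main theorem and proves two estimates valid for all $n$: a formula for the Euler characteristic of $H_{n,r}$, and a lower bound for its even part. In section \ref{sec-odd}, we compare these estimates to produce odd classes. Section \ref{sec-bif} turns the FFT into a parity statement about determinantal ideals. We prove this statement for $r=1$ in section \ref{sec-first}, and for $n=p^rm-1$ in section \ref{sec-crit}, by induction on $r$. Section \ref{sec-four} treats $p^r=4$.

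\section{Background and notations}\label{sec-background}

All our constructions are defined over $\mathbb{F}_p$ and commute with field extensions, so we assume that $\k$ is algebraically closed.

\subsection{Notations}
We put $G=GL_n$, $q=p^r$, $K=\k^k$ and $L=\k^\ell$. A graded object is \emph{even} if it vanishes in odd cohomological degrees.

We write $\nabla(\lambda)$ and $\Delta(\lambda)$ for the induced and Weyl modules of $G$. We use the standard facts on good filtrations \cite[II.4]{J}. Modules with a good filtration have no higher cohomology and are stable under tensor products. They include $S^*(U\otimes V)$ and $S^*(U\otimes V^\vee)$ for every finite dimensional vector space $U$.

We denote by $\P$ the category of strict polynomial functors \cite{FS}, by $I$ the identity functor, and by $X^\sharp$ the dual of $X$. The standard projectives are $\Gamma^{d,U}=\Gamma^d(U^\vee\otimes I)$. The Schur functor $S_\lambda$ is indexed so that $S_\lambda(V)=\nabla(\lambda)$.

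Let $D_b(t)$ be the Hilbert series of the coordinate ring of the variety of $\ell\times k$ matrices of rank at most $b$.

\subsection{Higher contractions}
By \cite[Thm 4.10]{FS}, the Yoneda algebra of $I^{(r)}$ is
$$E=E_r=\k[e_1,\dots,e_r]/(e_1^p,\dots,e_r^p),\qquad\deg e_s=2p^{s-1}.$$
If $h=\sum h_sp^{s-1}$ is written in base $p$, then $c_h=\prod e_s^{h_s}$ spans the part of $E$ of degree $2h$. Put
$$A_r=S^*(K\otimes V^{(r)\vee})\otimes S^*(L\otimes V^{(r)}),\qquad H_{n,r}=H^*(G,A_r).$$
Only the parts of $A_r$ of bidegree $(d,d)$ have cohomology, and we call $d$ the \emph{weight}. The class $(h|i|j)$ is the image of $c_h$ in the cohomology of the $(i,j)$-th copy of $V^{(r)\vee}\otimes V^{(r)}$. These classes define a morphism of algebras
$$\gamma_n:R_r=S^*(K\otimes L\otimes E)\to H_{n,r}.$$
It is natural in $K$ and $L$. It is compatible with the restriction maps $H_{N,r}\to H_{n,r}$, for $N\ge n$. By \cite[Thm 6.15]{T1}, it is an isomorphism if $n\ge qm$.

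\subsection{The variety $Z_n$}
Let $\mm$ be the maximal ideal of $E$, and let $\tau:E\to\k$ be the coefficient of $c_{q-1}$. The form $\tau(ab)$ is nondegenerate. So we can view $R_r$ as the ring of functions on the space of $\ell\times k$ matrices $\phi$ over $E$, by setting
$$(h|i|j)(\phi)=\tau(c_h\phi_{ji}).$$
In particular the $(q-1|i|j)$ are the entries of the reduction $\bar\phi$ of $\phi$ modulo $\mm$.

The \emph{rank} of $\phi$ always means the rank over $\k$ of $\phi:E^k\to E^\ell$. It equals the rank of the $q\ell\times qk$ matrix $\big(\tau(c_hc_{h'}\phi_{ji})\big)$, so it is invariant under transposition. We let $Z_n$ be the reduced variety of the $\phi$ of rank at most $n$, and we let $J_n\subset R_r$ be its ideal. Thus $J_n$ is the radical of the ideal of $(n+1)$-minors of this $q\ell\times qk$ matrix.

\section{The cohomological FFT and SFT}\label{sec-main}

\subsection{The main theorem}

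\begin{theorem}\label{thm-main}
Let $n,k,\ell\ge1$ and $r\ge0$. Put $q=p^r$ and $m=\min\{k,\ell\}$. Consider the following conditions:
$$\text{\rm(a) } r\le1,\qquad\text{\rm(b) } n=1,\qquad\text{\rm(c) } n\ge qm-1,\qquad\text{\rm(d) } q=4\text{ and $n$ is odd}.$$
\begin{enumerate}
\item The algebra $H_{n,r}$ is even if and only if one of {\rm(a)--(d)} holds. In all other cases the higher contractions do not generate it.
\item If {\rm(a)}, {\rm(b)} or {\rm(c)} holds, the higher contractions generate $H_{n,r}$, and the ideal of relations is $J_n$. For $n=qm-1$, this ideal is generated by the $m\times m$ minors of the matrix $\big((q-1|i|j)\big)$.
\item The higher contractions are algebraically independent if and only if $n\ge qm$.
\item If {\rm(d)} holds and $n\le5$, the higher contractions generate $H_{n,r}$.
\end{enumerate}
\end{theorem}

For $r=0$ the theorem is classical. Part (2) is also clear for $n=1$. Indeed, a torus has no higher cohomology, and $Z_1$ consists of the products of $c_{q-1}$ by scalar matrices of rank at most one. The remaining assertions are propositions \ref{prop-odd}, \ref{prop-sft1}, \ref{prop-crit}, \ref{prop-even4} and \ref{prop-35}, and corollary \ref{cor-free}.

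\subsection{Two estimates}
For $0\le i<q$, let $n_i$ be the number of integers in $[1,n]$ congruent to $i$ modulo $q$. The next formula is a form of a known factorization of Toeplitz determinants, see Rains \cite{R}.

\begin{lemma}\label{lm-euler}
The Euler characteristic of the weight $d$ part of $H_{n,r}$ is the coefficient of $t^d$ in $\prod_{i=0}^{q-1}D_{n_i}(t)$.
\end{lemma}
\begin{proof}
If $M$ is a finite dimensional $G$-module, the Euler characteristic of $H^*(G,M)$ is the constant term of $\frac1{n!}\mathrm{ch}(M)\prod_{i\ne j}(1-z_i/z_j)$. Indeed both quantities are additive in $M$, and they agree on the $\nabla(\lambda)$.

The graded character of $A_r$ is $\prod_if(z_i)$, where
$$f(z)=(1-uz^{-q})^{-k}(1-uz^q)^{-\ell}=\textstyle\sum_a f_az^a,\qquad u^2=t.$$
Expanding the two Vandermonde determinants shows that the constant term is $\det(f_{i-j})_{1\le i,j\le n}$. Now $f_a=0$ unless $q$ divides $a$. So this determinant is a product of $q$ determinants, of sizes $n_i$. Each factor is the determinant attached to $r=0$ and $GL_{n_i}$, which equals $D_{n_i}(t)$ by the classical theory.
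\end{proof}

\begin{lemma}\label{lm-detect}
The kernel of $\gamma_n$ is contained in $J_n$.
\end{lemma}
\begin{proof}
The Frobenius kernel $G_r$ acts trivially on $V^{(r)}$. So $e_s$ restricts to an $n\times n$ matrix with entries in $H^{\mathrm{ev}}(G_r,\k)$, and Yoneda products restrict to matrix products. Suslin, Friedlander and Bendel construct an algebra morphism from $H^{\mathrm{ev}}(G_r,\k)$ to the functions on the scheme of $r$-tuples of commuting $p$-nilpotent matrices. By \cite[Thm 5.2]{SFB}, it sends the entries of the (suitably normalized) $e_s$ to the $q$-th powers of the matrix coordinates.

Since $\k$ is perfect, every $E$-module structure on $\k^n$ is therefore obtained from the matrices $e_s$ by means of a morphism $H^{\mathrm{ev}}(G_r,\k)\to\k$. Evaluate $A_r$ at vectors $v_i$ and covectors $f_j$. We get an algebra morphism
$$H^{\mathrm{ev}}(G,A_r)\to H^{\mathrm{ev}}(G_r,\k)\otimes A_r\to\k,\qquad(h|i|j)\mapsto f_j(c_hv_i).$$

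Let $\phi\in Z_n$. Take for the module the image of $\phi$, completed to dimension $n$ by trivial summands. Take for $v_i$ the columns of $\phi$, and let $f_j$ be $\tau$ applied to the $j$-th coordinate. Then $f_j(c_hv_i)=(h|i|j)(\phi)$. So evaluation at $\phi$ vanishes on $\ker\gamma_n$.
\end{proof}

\begin{corollary}\label{cor-sft}
Assume that $\gamma_n$ is onto and that $R_r/J_n$ has Hilbert series $\prod D_{n_i}(t)$. Then $\ker\gamma_n=J_n$.
\end{corollary}
\begin{proof}
The algebra $H_{n,r}$ is even, so its Hilbert series is given by lemma \ref{lm-euler}. It surjects onto $R_r/J_n$ by lemma \ref{lm-detect}.
\end{proof}

\section{Classes of odd degree}\label{sec-odd}

In this section we show that $Z_n$ usually satisfies too few equations for $H_{n,r}$ to be even.

\begin{proposition}\label{prop-odd}
Assume that none of {\rm(a)--(d)} holds. Then $H_{n,r}$ has a nonzero class of odd degree in weight $\lceil(n+2)/q\rceil$.
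\end{proposition}

\begin{proof}
We have $r\ge2$ and $2\le n\le qm-2$. Decreasing $k$ and $\ell$ replaces $H_{n,r}$ by a direct summand. So we may assume that $k=\ell=m=\lceil(n+2)/q\rceil$. Put $\delta=qm-n$. Then $2\le\delta\le q+1$. If $m=1$ then $\delta\le q-2$, and if $q=4$ then $\delta$ is even. Suppose that the weight $m$ part of $H_{n,r}$ is even.

\smallskip
{\bf Step 1: a lower bound for the number of equations.} If $\delta\le q$, let $Y$ be the space of all $m\times m$ matrices over $E$. If $\delta=q+1$, let $Y$ be the irreducible variety of those $\phi$ for which $\bar\phi$ has rank at most $m-2$. In both cases $Z_n\subset Y$. Let $Q$ be the space of homogeneous functions of degree $m$ on $Y$ which vanish on $Z_n$.

We have $D_{m-1}=(1-t^m)D_m$. So the product in lemma \ref{lm-euler} is the Hilbert series of $Y$ multiplied by $(1-t^m)^\delta$ if $\delta\le q$, and by $(1-t^m)^{q-1}$ if $\delta=q+1$. By lemma \ref{lm-detect} and our supposition, its coefficient of $t^m$ is at least $\dim(R_r/J_n)_m$. Hence
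$$\dim Q\ge\delta\ \text{ if }\delta\le q,\qquad\dim Q\ge q-1\ \text{ if }\delta=q+1.\eqno(*)$$

\smallskip
{\bf Step 2: the elements of $Q$ are invariant.} A matrix of $Y$ with a zero row or a zero column lies in $Z_n$. Indeed its rank is at most $q(m-1)$, and the inequality is strict if $\delta=q+1$.

The space $Q$ is stable under the action of $GL_m(E)\times GL_m(E)$. Let $F\in Q$ be a weight vector for the diagonal torus of $GL_m(\k)\times GL_m(\k)$. If $F$ has degree zero in some row or column, its value does not change when we replace that row or column by zero. So $F=0$. Hence all elements of $Q$ have degree one in each row and in each column.

Let $a\in E$ and $i\neq j$. The elementary operation $1+saE_{ij}$ acts on $Q$ polynomially in $s\in\k$, and the coefficient of each positive power of $s$ changes the torus weight. So this operation acts trivially. As $E$ is local, such operations generate $SL_m(E)$. Thus the elements of $Q$ are invariant under $SL_m(E)\times SL_m(E)$.

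\smallskip
{\bf Step 3: the case $\delta\le q$.} An invertible $\phi$ is equivalent to $\diag(1,\dots,1,\det\phi)$. So each $F\in Q$ has the form $\xi(\det\phi)$ for a linear form $\xi$ on $E$.

Assume first that $\delta\le q-2$, and put $b=q-\delta$, so that $2\le b\le q-2$. The ideal generated by $c_{q-1-h}$ has dimension $\pi(h)=\prod(h_s+1)$. If $\pi(h)\le b$, then $\diag(1,\dots,1,c_{q-1-h})$ lies in $Z_n$, so $\xi(c_{q-1-h})=0$. Since $\pi(h)\le h+1$, this applies to the $b$ integers $h<b$. It also applies to one integer $h\ge b$:
$$\begin{array}{lll}
h=p^{r-1},&\pi(h)=2,&\text{if }b\le p^{r-1};\\
h=(p-1)p^{r-1},&\pi(h)=p,&\text{if }p^{r-1}\le b\le(p-1)p^{r-1};\\
h=q-2,&\pi(h)=(p-1)p^{r-1},&\text{if }b\ge(p-1)p^{r-1}.
\end{array}$$
Hence $\dim Q\le q-b-1<\delta$.

Assume now that $\delta\in\{q-1,q\}$, so that $m\ge2$. The matrix $\diag(1,\dots,1,e_1,e_2^{p-1})$ has rank $qm-q$. So $\xi(e_1e_2^{p-1})=0$ and $\dim Q\le q-1$. If $\delta=q-1$, we also have $\xi(c_{q-1})=0$. In this case $q\ne4$, so $c_{q-1}\ne e_1e_2^{p-1}$ and $\dim Q\le q-2$. In each case we contradict $(*)$.

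\smallskip
{\bf Step 4: the case $\delta=q+1$.} Here $m\ge2$ and $q\ne4$. The $\phi$ for which $\bar\phi$ has rank $m-2$ are dense in $Y$. Each of them is equivalent to $\mathrm{Id}_{m-2}\oplus\psi$, where $\psi$ is a $2\times2$ matrix with entries in $\mm$. By step 2, the value of $F\in Q$ on such a matrix is $\beta(\psi_{11},\psi_{22})+\beta'(\psi_{12},\psi_{21})$, for two bilinear forms on $\mm$.

Invariance under signed permutations gives $\beta'=-\beta$ and shows that $\beta$ is symmetric. Invariance under $\diag(u,u^{-1})$ gives $\beta(ua,a')=\beta(a,ua')$ for all units $u$, hence for all $u\in E$. So $Q$ embeds in the $\k$-linear dual of the symmetric square $S^2_E(\mm)$.

In $S^2_E(\mm)$, the product of two nonconstant monomials depends only on the sum of their exponents. It is zero if the corresponding monomial is divisible by some $e_s^pe_{s'}$. So $S^2_E(\mm)$ is spanned by $q-1$ elements, indexed by the $q-1-r$ nonzero monomials of $\mm^2$ and by the $r$ symbols $e_s^p$.

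One of these elements is the product of $a=e_1^{p-1}$ and $a'=(e_2\cdots e_r)^{p-1}$. The matrix $\diag(a,a')$ has rank $q/p+p$. This is at most $q-1$, because $r\ge2$ and $q\ne4$. Hence $\mathrm{Id}_{m-2}\oplus\diag(a,a')\in Z_n$, and $\beta(a,a')=0$. So $\dim Q\le q-2$, which contradicts $(*)$.
\end{proof}

\begin{example}
If $r\ge2$ and $2\le n\le p^r-2$, then $\Ext^*_{GL_n}(V^{(r)},V^{(r)})$ is not even. This is the case $k=\ell=1$, in weight one.
\end{example}

\section{Determinantal bifunctors}\label{sec-bif}

We now prepare the positive results. We work with strict polynomial bifunctors which are covariant in both variables, one homogeneous component at a time.

Let $\cS(U,U')=S^*(U\otimes U')$, and let $\cI_n\subset\cS$ be the ideal generated by the minors of size $n+1$. The Cauchy filtration of $\cS$ has layers $S_\lambda\boxtimes S_\lambda$. The ideal $\cI_n$ is a step of this filtration, and its layers are those for which $\lambda$ has more than $n$ parts \cite{ABW,DEP}.

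If $M$ is a $G$-module with a good filtration, we put
$$\cB_M(U,U')=\big(M\otimes S^*(U\otimes V^\vee)\otimes S^*(U'\otimes V)\big)^G.$$
The classical FFT and SFT say that $\cB_\k=\cS/\cI_n$.

\begin{lemma}\label{lm-bif}
For $X,X'\in\P$ there is a natural isomorphism
$$\Ext^*(X^\sharp\boxtimes X'^\sharp,\cB_M)\simeq H^*(G,M\otimes X(V^\vee)\otimes X'(V)).$$
It is compatible with restriction from $GL_N$ to $GL_n$.
\end{lemma}
\begin{proof}
Take $X=S^d(U\otimes I)$ and $X'=S^{d'}(U'\otimes I)$. Both sides vanish in positive degrees, by projectivity on the left and by good filtrations on the right. They agree in degree zero by the Yoneda lemma. In general, coresolve $X$ and $X'$ by sums of such injectives. Both sides are then computed by the same complex.
\end{proof}

For a bifunctor $B$, we define a graded bifunctor $\Psi_rB$ by
$$(\Psi_rB)(K,L)=\Ext^*(\Gamma^{*,K\,(r)}\boxtimes\Gamma^{*,L\,(r)},B).$$
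By lemma \ref{lm-bif}, $\Psi_r(\cB_M)=H^*(G,M\otimes A_r)$. In particular $\Psi_r(\cS/\cI_n)=H_{n,r}$. Taking $n$ large in each weight, we get $\Psi_r\cS=R_r$, and the quotient map $\cS\to\cS/\cI_n$ induces $\gamma_n$. The long exact sequence now gives the following criterion.

\begin{lemma}\label{lm-criterion}
The map $\gamma_n$ is onto if and only if $(\Psi_r\cI_n)(K,L)$ is even. In that case $(\Psi_r\cI_n)(K,L)=\ker\gamma_n$.
\end{lemma}

We need three formal properties of $\Psi_r$. The third one is built in the same way as the twisting spectral sequence of \cite{T1}.

\begin{lemma}\label{lm-formal}
Let $r\ge1$.
\begin{itemize}
\item[(i)] There is a graded isomorphism $\Psi_r(B\otimes B')\simeq\Psi_rB\otimes\Psi_rB'$.
\item[(ii)] If a morphism $B\to B'$ is bijective on all pairs $(U,\k^{q\ell})$, it induces an isomorphism $(\Psi_rB)(K,L)\simeq(\Psi_rB')(K,L)$.
\item[(iii)] There is a spectral sequence $E_2^{s,t}=\Psi^s_{r-1}(\Psi_1^tB)\Rightarrow\Psi_r^{s+t}B$, natural in $B$.
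\end{itemize}
\end{lemma}
\begin{proof}
For (i), use the adjunction between sum and diagonal in each variable, and the exponential formula for $\Gamma^{*,K\,(r)}$ and $\Gamma^{*,L\,(r)}$, as in \cite[Thm 1.7]{FFSS}.

By \cite[Prop 6.11]{T1}, which comes from Troesch complexes, $\Gamma^{d,L\,(r)}$ has a resolution by summands of sums of copies of $\Gamma^{qd,\k^{q\ell}}$. This gives (ii), by the Yoneda lemma.

For (iii), let $P_\bullet$ be a resolution of $\Gamma^{*,K\,(r-1)}\boxtimes\Gamma^{*,L\,(r-1)}$ by sums of standard projectives. Precomposing both variables by $I^{(1)}$ yields a resolution $P_\bullet^{(1)}$ of $\Gamma^{*,K\,(r)}\boxtimes\Gamma^{*,L\,(r)}$. The first page of the associated hypercohomology spectral sequence is $\Ext^t(P_s^{(1)},B)$. By the Yoneda lemma, this equals $\Hom(P_s,\Psi_1^tB)$.
\end{proof}

\section{The first twist}\label{sec-first}

In this section $r=1$. The main point is a parity property of $\nabla(\lambda)\otimes S^d(V^{(1)})$. It is modelled on the ribbon Pieri rule of Lascoux, Leclerc and Thibon \cite{LLT}. We arrange the straightening so as to use only those cases of Bott's theorem which hold in characteristic $p$.

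\subsection{A parity lemma}
The \emph{word} of $\chi\in\mathbb{Z}^n$ is the sequence of the residues of $\chi_1-1,\dots,\chi_n-n$, taken in $\{0,\dots,p-1\}$. Let $\iota(\chi)$ be its number of inversions. We write $\chi\sim\chi'$ if the two words are rearrangements of each other.

For $\lambda$ dominant, let $\cE(\lambda)$ be the smallest class of objects of the bounded derived category of $G$-modules which is closed under extensions and contains $0$ and all the
$$\nabla(\mu)[j]\quad\text{with}\quad\mu\sim\lambda,\quad\mu_n\ge\lambda_n,\quad j\equiv\iota(\mu)-\iota(\lambda)\bmod2.$$
If $\nabla(\mu)[j]$ is one of these generators, then $\cE(\mu)[j]\subset\cE(\lambda)$.

Let $B^-$ be the group of lower triangular matrices. The projection of the $B^-$-module $S^d(V^{(1)})$ onto its highest weight induces a map
$$\theta:\nabla(\lambda)\otimes S^d(V^{(1)})\to\nabla(\lambda+pd\epsilon_1).$$

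\begin{lemma}\label{lm-pieri}
The source, the target and the fibre (that is, the shifted cone) of $\theta$ lie in $\cE(\lambda)$.
\end{lemma}
\begin{proof}
The target is a generator, so it suffices to treat the fibre. We use induction on $n$, and then on $d$. If $n=1$ or $d=0$, the fibre is zero.

Let $P\supset B^-$ be the stabilizer of the last basis line of $V$, and let $V'$ be the quotient of $V$ by this line. There is an exact sequence of $P$-modules
$$0\to p\epsilon_n\otimes S^{d-1}(V^{(1)})\to S^d(V^{(1)})\to S^d(V'^{(1)})\to0.$$
Write $\lambda=(\lambda',\lambda_n)$. Tensor the sequence by $\lambda$ and apply $\Rind_{B^-}^G$. We see that the fibre of $\theta$ is an extension of the two objects
$$C_1=\Rind_{B^-}^G(\lambda+p\epsilon_n)\otimes S^{d-1}(V^{(1)}),\qquad C_2=\Rind_P^G(C'\boxtimes\lambda_n).$$
Here $C'$ is the fibre of the map $\theta$ attached to $GL_{n-1}$, $\lambda'$ and $d$.

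By induction, $C'\in\cE(\lambda')$. Let $\nabla(\mu')[j]$ be a generator of $\cE(\lambda')$. Then $\mu=(\mu',\lambda_n)$ is dominant and $\mu\sim\lambda$. Since $\mu'\sim\lambda'$, we have $\iota(\mu)-\iota(\lambda)=\iota(\mu')-\iota(\lambda')$. By Kempf's vanishing theorem, $\Rind_P^G(\nabla(\mu')\boxtimes\lambda_n)=\nabla(\mu)$. Hence $C_2\in\cE(\lambda)$.

For $C_1$, put $u_i=\lambda_i-i$ and $v=u_n+p$. In the sequence $(u_1,\dots,u_{n-1},v)$, move $v$ to the left past all the $u_i$ which are smaller than $v$. Each step is the dot action of a simple reflection, and it exchanges two entries with $0<v-u_i<p$. By \cite[II.5.4]{J}, each step shifts the cohomology of the corresponding line bundle by one degree. It also changes $\iota$ by $\pm1$, since the two residues are distinct.

If $v$ ends next to an equal entry, all the cohomology vanishes \cite[II.5.4]{J}. Otherwise we reach a dominant weight $\mu$ with $\mu_n\ge\lambda_n$. So $\Rind_{B^-}^G(\lambda+p\epsilon_n)$ is either zero or a generator of $\cE(\lambda)$. By induction on $d$, we get $C_1\in\cE(\lambda)$.
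\end{proof}

\begin{corollary}\label{cor-parity}
Let $\lambda$ and $\mu$ be dominant weights.
\begin{itemize}
\item[(i)] $\Ext^i_G\big(\Delta(\mu),\nabla(\lambda)\otimes S^*(L\otimes V^{(1)})\big)=0$, unless $\mu\sim\lambda$ and $i\equiv\iota(\mu)-\iota(\lambda)\bmod2$.
\item[(ii)] If $C\in\cE(\lambda)$, then $H^i(G,C\otimes A_1)=0$, unless $\lambda\sim0$ and $i\equiv\iota(\lambda)-\iota(0)\bmod2$.
\end{itemize}
\end{corollary}
\begin{proof}
By lemma \ref{lm-pieri}, the class $\cE(\lambda)$ is stable under tensoring by the $S^d(V^{(1)})$. Now $S^*(L\otimes V^{(1)})$ is a sum of tensor products of such modules. So (i) follows from the orthogonality of Weyl modules and induced modules.

For (ii), the same stability reduces us to the groups $H^i(G,\nabla(\mu)\otimes S^*(K\otimes V^{(1)\vee}))$. By contravariant duality, these are isomorphic to $\Ext^i_G(\Delta(\mu),S^*(K\otimes V^{(1)}))$, and (i) applies.
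\end{proof}

\subsection{FFT and SFT for $r=1$}

\begin{proposition}\label{prop-fft1}
For all partitions $\lambda$ and all $n$, the space $H^*(GL_n,S_\lambda(V^\vee)\otimes S_\lambda(V)\otimes A_1)$ is even. For $N\ge n$, the restriction map from $GL_N$ to this space is onto. In particular $\gamma_n$ is onto if $r=1$.
\end{proposition}
\begin{proof}
Put $X=S_\lambda\otimes S^*(K\otimes I^{(1)})$ and $X'=S_\lambda\otimes S^*(L\otimes I^{(1)})$. For each partition $\mu$, we have
$$\Ext^*(X^\sharp\boxtimes X'^\sharp,S_\mu\boxtimes S_\mu)\simeq\Ext^*_\P(S_\mu^\sharp,X)\otimes\Ext^*_\P(S_\mu^\sharp,X').$$
Compute the two factors in a general linear group of large rank. By corollary \ref{cor-parity}(i), they are concentrated in degrees of the same parity, so their tensor product is even. Hence $\Ext^*(X^\sharp\boxtimes X'^\sharp,-)$ is even on $\cS/\cI_n$ and on $\cI_n/\cI_N$. We conclude by lemma \ref{lm-bif}. For the last assertion, take $\lambda=0$ and $N\ge pm$.
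\end{proof}

Let $\cN$ be the reduced variety of the $n\times n$ matrices $x$ with $x^p=0$. It is the closure of a conjugacy class. We use the following known results.
\begin{itemize}
\item[(N1)] The ring $\k[\cN]$ and the ideal of $\cN$ in $\k[\mathfrak{gl}_n]$ have good filtrations. The graded character of $\k[\cN]$ is the same as in characteristic zero \cite{D1}.
\item[(N2)] In characteristic zero, the coordinate ring of $\{x^p=0\}$ is isomorphic as a $GL_n$-module to that of $GL_n/\prod_{i=0}^{p-1}GL_{n_i}$ \cite{BK,KP}.
\item[(N3)] The invariants of one matrix $x$, vectors $v_i$ and covectors $f_j$ are generated by the $f_j(x^hv_i)$ and by the coefficients of the characteristic polynomials of the powers of $x$ \cite{D2}.
\end{itemize}

\begin{proposition}\label{prop-sft1}
If $r=1$, then $\ker\gamma_n=J_n$. Moreover $H_{n,1}\simeq\cB_{\k[\cN]}(K,L)$, naturally in $K$ and $L$. Here the cohomological degree is twice the degree in $\k[\cN]$.
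\end{proposition}
\begin{proof}
Consider the map $R_1\to(\k[\cN]\otimes A_0)^G$ which sends $(h|i|j)$ to $f_j(x^hv_i)$. It is onto by (N1) and (N3).

A triple $(x,v,f)$ defines a matrix $\phi$ over $E$ by $\tau(c_h\phi_{ji})=f_j(x^hv_i)$. This matrix has rank at most $n$, since $\big(f_j(x^{h+h'}v_i)\big)$ factors through $V$. All points of $Z_n$ arise in this way, as we saw in lemma \ref{lm-detect}. So the kernel of our map is $J_n$.

By (N1), the Hilbert series of $(\k[\cN]\otimes A_0)^G$ can be computed in characteristic zero. By (N2), it is that of the invariants of $\prod GL_{n_i}$ in $A_0$, namely $\prod D_{n_i}(t)$. Now apply proposition \ref{prop-fft1} and corollary \ref{cor-sft}.
\end{proof}

\section{The critical rank}\label{sec-crit}

We now treat $n=qm-1$, for all $r$. The argument uses the SFT for one twist to prove the FFT for several twists.

\begin{proposition}\label{prop-crit}
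Let $r\ge1$ and $n=q\ell-1$. For all $K$, the map $\gamma_n$ is onto. Its kernel is $J_n$, and it is generated by the $\ell\times\ell$ minors of $\big((q-1|i|j)\big)$. The same holds with the roles of $K$ and $L$ exchanged.
\end{proposition}

\begin{proof}
{\bf Step 1: surjectivity implies the assertion on relations.} By Nakayama's lemma, $\phi$ lies in $Z_n$ if and only if $\bar\phi$ has rank less than $\ell$. So $J_n$ is the prime ideal generated by the $\ell\times\ell$ minors of $\bar\phi$, which is zero if $k<\ell$. The quotient has Hilbert series $D_{\ell-1}D_\ell^{q-1}$. This equals $\prod D_{n_i}$, so corollary \ref{cor-sft} applies.

\smallskip
{\bf Step 2: surjectivity.} We use induction on $r$. The case $r=1$ is proposition \ref{prop-fft1}. Let $r\ge2$ and put $\ell'=p^{r-1}\ell$, so that $n=p\ell'-1$.

By lemma \ref{lm-criterion} and proposition \ref{prop-fft1}, $\mathfrak{a}=\Psi_1\cI_n$ is even, and it is the kernel of the morphism of bifunctors $R_1\to H_{n,1}$. Let $\mathfrak{b}\subset R_1$ be the ideal generated by the $\ell'\times\ell'$ minors of the variables $(p-1|i|j)$. If we forget the cohomological grading, then
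$$\mathfrak{b}\simeq\cI_{\ell'-1}\otimes\cS^{\otimes(p-1)}.$$
By step 1 for a single twist, $\mathfrak{a}$ and $\mathfrak{b}$ coincide on all pairs $(U,\k^{\ell'})$. Apply lemma \ref{lm-formal}(ii) to the inclusions of $\mathfrak{a}\cap\mathfrak{b}$ in $\mathfrak{a}$ and in $\mathfrak{b}$, and then apply lemma \ref{lm-formal}(i). We obtain
$$(\Psi_{r-1}\mathfrak{a})(K,L)\simeq(\Psi_{r-1}\cI_{\ell'-1})(K,L)\otimes R_{r-1}^{\otimes(p-1)}.$$
The right hand side is even, by the induction hypothesis and lemma \ref{lm-criterion}. So, in the spectral sequence of lemma \ref{lm-formal}(iii) for $B=\cI_n$, the term $E_2^{s,t}(K,L)$ vanishes unless $s$ and $t$ are both even. Thus $(\Psi_r\cI_n)(K,L)$ is even, and $\gamma_n$ is onto.

The last assertion follows because $\cI_n$ is symmetric in its two variables and the rank of $\phi$ is invariant under transposition.
\end{proof}

\begin{corollary}\label{cor-free}
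The map $\gamma_n$ is injective if and only if $n\ge qm$.
\end{corollary}
\begin{proof}
If $n\le qm-1$, then $\gamma_n$ factors through $\gamma_{qm-1}$, whose kernel is nonzero. The converse is \cite[Thm 6.15]{T1}.
\end{proof}

\section{The exceptional family}\label{sec-four}

In this section $p=r=2$ and $n=2a+1$. We write $\cM(M)=H^*(G,M\otimes A_1)$. By proposition \ref{prop-sft1} and lemmas \ref{lm-bif} and \ref{lm-formal}(iii), there is a spectral sequence
$$E_2^{s,2j}=\cM^s(\k[\cN]_j)\Longrightarrow H^{s+2j}_{n,2}.\eqno(**)$$
Its odd rows are zero, and it is compatible with restriction from $GL_N$ to $GL_n$.

For a partition $\lambda$ with at most $a$ parts, put
$$\tilde\lambda=(\lambda_1,\dots,\lambda_a,0,-\lambda_a,\dots,-\lambda_1).$$
These are the spherical weights of $GL_n/(GL_{a+1}\times GL_a)$. So by (N1) and (N2), the layers of a good filtration of $\k[\cN]$ are the $\nabla(\tilde\lambda)$, each occurring once.

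The layer $\nabla(\tilde\lambda)$ lies in degree $|\lambda|$. Indeed, the product of corner minors whose sizes are the column lengths of $\lambda$ is a highest weight vector of weight $\tilde\lambda$. It is nonzero on $\cN$, because $\cN$ contains all the matrices supported in an $a\times a$ off-diagonal corner.

\subsection{Vanishing in odd degrees}

\begin{proposition}\label{prop-even4}
Each $\cM(\nabla(\tilde\lambda))$ is even. Hence $H_{n,2}$ is even for all odd $n$.
\end{proposition}
\begin{proof}
As $n+1$ is even, the word of $\tilde\lambda$ is a palindrome. A binary palindrome with $u$ zeros and $v$ ones has exactly $uv/2$ inversions, since reversal exchanges the pairs $01$ and the pairs $10$. The word of the weight $0$ is also a palindrome. So $\tilde\lambda\sim0$ implies $\iota(\tilde\lambda)=\iota(0)$. The first assertion now follows from corollary \ref{cor-parity}(ii), and the second one follows from $(**)$.
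\end{proof}

\subsection{Generation in ranks three and five}

\begin{proposition}\label{prop-35}
If $n=3$ or $n=5$, the map $\gamma_n:R_2\to H_{n,2}$ is onto.
\end{proposition}
\begin{proof}
Say that a morphism $f$ of $G$-modules is \emph{$\cM$-onto} if $\cM(f)$ is onto for all $K$ and $L$. This property is stable under composition. It is also stable under tensoring by $S^d(V^{(1)})$ or $S^d(V^{(1)\vee})$, as one sees by enlarging $L$ or $K$.

\smallskip
{\bf Step 1: reduction to Cartan products.} Take $N\ge\max\{n,4m\}$ odd. The spectral sequence $(**)$ collapses for $GL_N$ and for $GL_n$. So it suffices to show that restriction is onto on the second page.

By proposition \ref{prop-fft1} and the Cauchy filtration, $\cM(\k[\mathfrak{gl}_n])$ is a quotient of the corresponding space for $GL_N$. It therefore suffices to show that $\k[\mathfrak{gl}_n]_j\to\k[\cN]_j$ is $\cM$-onto.

The matrices in $\cN$ have rank at most $a$. So this map kills the Cauchy layers with more than $a$ parts. Since $a\le2$, the remaining partitions of $j$ are totally ordered by dominance. For weight reasons, the map sends the Cauchy filtration into the good filtration of $\k[\cN]_j$ ordered in the same way. On the layers it induces maps
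$$\kappa_\lambda:S_\lambda(V^\vee)\otimes S_\lambda(V)\to\nabla(\tilde\lambda),$$
which are nonzero on the highest weight line. On both sides, $\cM$ is even on every layer. So it suffices to show that each $\kappa_\lambda$ is $\cM$-onto.

\smallskip
{\bf Step 2: rectangles.} Let $\lambda$ be a rectangle. By the Littlewood--Richardson rule, the source of $\kappa_\lambda$ has a good filtration whose layers are the $\nabla(\tilde\mu)$ with $\mu\subset\lambda$. The map $\kappa_\lambda$ is the projection onto the top layer. So $\cM(\ker\kappa_\lambda)$ is even by proposition \ref{prop-even4}, and $\kappa_\lambda$ is $\cM$-onto. This settles $n=3$.

\smallskip
{\bf Step 3: two rows.} Let $n=5$. If $\lambda_1-\lambda_2$ is odd, then $\tilde\lambda\not\sim0$, so $\cM(\nabla(\tilde\lambda))=0$. Otherwise, write $\lambda=\mu+2d\epsilon_1$ with $\mu=(\lambda_2,\lambda_2)$.

The maps $\theta$ are $\cM$-onto, by lemma \ref{lm-pieri} and corollary \ref{cor-parity}(ii). Applying the automorphism $g\mapsto{}^tg^{-1}$, we see that the analogous maps for $V^\vee$ are also $\cM$-onto. Composing $\kappa_\mu$ with one map of each kind, we get an $\cM$-onto map
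$$S_\mu(V^\vee)\otimes S_\mu(V)\otimes S^d(V^{(1)\vee})\otimes S^d(V^{(1)})\to\nabla(\tilde\lambda).$$
Its source has highest weight $\tilde\lambda$, with multiplicity one. So it is a scalar multiple of the composite of $\theta\otimes\theta$ and $\kappa_\lambda$. Hence $\kappa_\lambda$ is $\cM$-onto.
\end{proof}

This completes the proof of theorem \ref{thm-main}. The theorem decides the cohomological FFT except in the following situation, where we know that no odd class can obstruct it.

\begin{question}
Let $p=r=2$, and let $n$ be odd with $7\le n\le4m-3$. Do the higher contractions generate $H_{n,2}$? The first case is $n=7$ and $k=\ell=3$.
\end{question}

\end{document}
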